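\documentclass[12pt]{article}

\usepackage[hmargin=1.0in,vmargin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\SET}{\mathsf{SET}_{n,d}}
\newcommand{\ORD}{\mathsf{ORD}_{n,d}}
\newcommand{\UNI}{\mathsf{UNI}_{n,d}}
\newcommand{\EXT}{\mathsf{EXT}_{n,d}}
\newcommand{\GAL}{\mathsf{GAL}_{n,d}}
\newcommand{\nat}{\mathbb N}
\newcommand{\rat}{\mathbb Q}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Fb}{\mathbb F}
\newcommand{\clo}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ran}{ran}

\theoremstyle{plain}
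\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Reverse Mathematics and a Quasipolynomial Threshold\\ in Galois Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much factorization is needed to make the Galois theory of polynomials of degree $n$ effective.
Suppose irreducibility is decidable in degrees up to $d$. There is a threshold $\kappa(n)$ such that, for
$d\ge\kappa(n)$, $\rca$ computes Galois groups, proves that infinite splitting fields are unique, and extends
isomorphisms (\S\ref{secabove}). For $d<\kappa(n)$ and $n$ large, the first of these is equivalent to $\aca$ and
the other two are equivalent to $\wkl$ (\S\ref{secbelow}). The classical resolvents have degree about $n!$,
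but we prove that $\kappa(n)=n^{\Theta(\log n)}$ (\S\S\ref{seclower}--\ref{secupper}). As a consequence, field
arithmetic and a factoring oracle do not suffice to compute Galois groups in polynomial time (\S\ref{secalg}).
\end{abstract}

The effective content of Galois theory depends on the ability to factor polynomials. Friedman, Simpson, and
Smith \cite{fss} showed that uniqueness of algebraic closures is equivalent to $\wkl$. Dorais, Hirst, and Shafer
\cite{dhs} proved the same for extension of isomorphisms and for the theorem that normal separable extensions are
Galois. They also showed that $\rca$ proves these theorems when the fields involved are subsets of their algebraic
closures. By a theorem of Rabin \cite{rabin}, this hypothesis amounts to a splitting algorithm, that is, a
decision procedure for irreducibility. Metakides and Nerode \cite{mn} had found the same dividing line for
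uniqueness of computable algebraic closures.

These arguments call on the splitting algorithm in unbounded degree, even if one only wants to adjoin roots of
polynomials of degree at most $n$. For a single polynomial, the method of Galois and Kronecker factors a resolvent
of degree $n!$. Smaller resolvents are used in practice \cite{stauduhar,sm}, and Landau and Miller \cite{lm} decide
solvability by radicals with factorizations of polynomial degree. This raises the question of how high a degree
Galois theory really requires.

We answer this question. A threshold $\kappa(n)$, defined from the subgroups of $S_n\times S_n$, exactly separates
the cases provable in $\rca$ from those equivalent to $\wkl$ or $\aca$ (Theorems \ref{above}, \ref{revaca},
and \ref{revwkl}). For an absolute constant $C$, it satisfies
\[
n^{(1/4-o(1))\log n}\ \le\ \kappa(n)\ \le\ n^{C\log n}
\]
(Theorems \ref{lower} and \ref{upper}). In algebraic terms, suppose $F\subseteq F'$ and every irreducible
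polynomial over $F$ of degree at most $n^{C\log n}$ stays irreducible over $F'$. Then every family of polynomials
over $F$ of degree at most $n$ has the same Galois group over both fields, and this is optimal up to the value of
$C$. The upper bound uses the classification of finite simple groups. The lower bound is elementary and comes from
Reed--Muller codes.

The lower bound bears on the problem, discussed by Lenstra \cite{lenstra}, of computing Galois groups in
polynomial time. It gives a negative answer for algorithms that see the base field only through arithmetic and
factorization. It does not settle the problem over $\rat$, where more structure is available.

Simpson's book \cite{simpson} describes the systems $\rca$, $\wkl$, and $\aca$. Our conventions for field
extensions and $F$-embeddings are those of \cite{dhs}. Apart from the coefficient fields of group
representations, all fields are countable and of characteristic $0$. Logarithms have base $2$, and $n\ge2$ and
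$d\ge 1$ are integers.

\section{Splitting sets and dense subgroups}\label{secdef}

We begin with the bounded form of a splitting algorithm and the five statements to be analyzed.

\begin{defn}$(\rca)$
A field $F$ {\sl has a $d$-splitting set} if the set of reducible polynomials in $F[x]$ of degree at most $d$
exists. An extension of $F$ is a {\sl splitting field of width $n$} if it is the splitting field of a sequence of
nonconstant polynomials over $F$, each of degree at most $n$.
\end{defn}

\begin{defn}\label{statements}
Each of the following is asserted for every field $F$ with a $d$-splitting set and every splitting field $K$ of
width $n$ over $F$.
\begin{description}
\item[$\SET$:] The image of $F$ in $K$ exists as a set.
\item[$\ORD$:] There is a function assigning to each finite list of nonconstant polynomials over $F$ of degree at
most $n$ the order of its Galois group.
\item[$\UNI$:] If $J$ is a splitting field of the same sequence as $K$, then $K\cong_F J$.
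\item[$\EXT$:] For $\alpha\in K$, every $F$-embedding of $F(\alpha)$ into $K$ extends to an $F$-automorphism of $K$.
\item[$\GAL$:] Every element of $K$ outside the image of $F$ is moved by an $F$-automorphism of $K$.
\end{description}
\end{defn}

For $d=1$ the hypothesis on $F$ is empty. To understand larger $d$, think of $F$ as being enumerated inside $K$.
When a new element appears, a Galois group shrinks, and a polynomial acquires a factor only if the smaller group
is intransitive on its roots. The next definition describes the shrinkings that go unnoticed in degree $d$.

\begin{defn}$(\rca)$
A subgroup $U$ of a finite group $G$ is {\sl $d$-dense} if it is transitive on every transitive $G$-set with at
most $d$ points. Equivalently, $UV=G$ for every $V\le G$ of index at most $d$. Let $\kappa(G)$ be the least $d$ for
which no proper subgroup of $G$ is $d$-dense, and let
\[
\kappa(n)=\max\{\kappa(G)\mid G\le S_n\times S_n\}.
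\]
\end{defn}

Since $\kappa(G)\le|G|$, the function $\kappa(n)$ is primitive recursive. It is also nondecreasing. We will use the
following immediate properties without comment. A $d$-dense subgroup has the same orbits as $G$ on each $G$-set
with at most $d$ points. Overgroups of $d$-dense subgroups are $d$-dense, and a $d$-dense subgroup of a $d$-dense
subgroup is $d$-dense. Images and preimages under surjective homomorphisms preserve $d$-density.

The Galois group of $m$ polynomials of degree at most $n$ embeds in $S_n^m$. The next lemma shows that two factors
account for every $m$. A {\sl chief factor} of $H$ is a minimal normal subgroup $A/B$ of a quotient $H/B$.

\begin{lemma}\label{two}$(\rca)$
Let $U$ be a maximal subgroup of $G\le S_n^m$. Let $\clo G$ be the primitive group induced by $G$ on $G/U$, and let
$\clo U$ be the image of $U$.
\begin{enumerate}
\item If $\clo G$ has an abelian minimal normal subgroup, then there are a coordinate projection $H\le S_n$ of $G$,
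an abelian chief factor $M$ of $H$, and a surjection $M\rtimes H\to\clo G$ under which the preimage of $\clo U$
is $H$.
\item In every case, $\clo G$ is a quotient of a subgroup of $S_n\times S_n$.
\end{enumerate}
Consequently, $\kappa(G)\le\kappa(n)$ for all $G\le S_n^m$.
\end{lemma}

\begin{proof}
Let $K_j$ be the kernel of the $j$th projection, and let $N$ be a minimal normal subgroup of $\clo G$. Each factor
of the series $G\ge K_1\ge K_1\cap K_2\ge\dots\ge1$ is $G$-isomorphic to a normal subgroup of some $G/K_j$. By the
Jordan--H\"older theorem, $N$ is $G$-isomorphic to a chief factor $M=A/B$ of some $H=G/K_j$. In particular, $K_j$
centralizes $N$. We now use the elementary description of minimal normal subgroups of primitive groups
\cite[Theorem 4.3B]{dm}.

If $N$ is abelian, it is its own centralizer and $\clo G=N\rtimes\clo U$. So $G\to\clo G/N\cong\clo U$ factors through
$H$, which gives (1). The map $(h,h')\mapsto(h'h^{-1}B,h)$ takes the group $\{(h,h')\in H^2\mid h'\in Ah\}$ onto
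$M\rtimes H$, so (2) holds in this case.

If $N$ is nonabelian, its centralizer is either trivial or a second minimal normal subgroup $N'$ whose centralizer
is $N$. In the first case $K_j$ has trivial image in $\clo G$. In the second, some $K_i$ centralizes $N'$, and the
image of $K_i\cap K_j$ lies in $N\cap N'=1$. This proves (2).

Finally, if $G$ has a proper $d$-dense subgroup, it has a maximal one $U$. The preimage of $\clo U$ under the
surjection in (2) is proper and $d$-dense, so $d<\kappa(n)$. All these arguments concern finite objects of
primitive recursively bounded size, so they are available in $\rca$.
\end{proof}

\section{Above the threshold}\label{secabove}

The Galois theory of any one finite extension can be developed in $\rca$; see \cite[\S2]{fss}, especially
Lemma 2.11. The difficulty is to find the Galois groups of infinitely many extensions uniformly. We do this by
certifying a group with resolvents, in the tradition of Stauduhar \cite{stauduhar} and Soicher and McKay \cite{sm}.

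Suppose a finite list of polynomials over $F$ splits in an algebraic extension $K$, and let $R$ be its set of
roots. We view its Galois group $\Gal(R)$ as a subgroup of $\Sym(R)$. The group $\Sym(R)$ acts on $F[X_r\mid r\in R]$
by permuting variables, and $P(\pi R)$ denotes the value of $P$ at $X_r=\pi(r)$. We suppress the embedding of $F$
into $K$.

\begin{lemma}\label{certificate}$(\rca)$
Suppose $d\ge\kappa(n)$, $F$ has a $d$-splitting set, and $K$ is an algebraic extension of $F$. Then there is a
function assigning $\Gal(R)$ to each finite list of polynomials over $F$ of degree at most $n$ that split in $K$.
\end{lemma}

\begin{proof}
A {\sl certificate} for $G\le\Sym(R)$ consists of the following.
\begin{enumerate}
\item A linear form $\theta\in\Zb[X_r\mid r\in R]$ whose values $\theta(\pi R)$, for $\pi\in\Sym(R)$, are distinct, and
a polynomial $q\in F[x]$ equal to $\prod_{g\in G}(x-\theta(gR))$.
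\item For each proper subgroup $U$ of $G$, a $G$-orbit $Y\subseteq\Zb[X_r\mid r\in R]$ of size at most $d$ on which
$U$ is intransitive, and an irreducible $h\in F[x]$ equal to $\prod_{P\in Y}(x-P(R))$.
\end{enumerate}
Being a certificate is decidable from the fields, the embedding, and the $d$-splitting set.

Suppose $G$ has a certificate. If $\sigma\in\Gal(R)$, then $\theta(\sigma R)$ is a root of $q$, so $\sigma\in G$. If
$U=\Gal(R)$ were a proper subgroup, the product of $x-P(R)$ over a single $U$-orbit in $Y$ would be a proper factor
of $h$ over $F$. Hence $G=\Gal(R)$.

Conversely, let $G=\Gal(R)$. Any $\theta$ outside finitely many hyperplanes satisfies (1). Given a proper subgroup
$U$, Lemma \ref{two} provides $V\le G$ of index at most $d$ with $UV\ne G$. Distinct cosets $gV$ give distinct
polynomials $\prod_{v\in V}(x-\theta(gvR))$, so these take distinct values at some integer $c$. Let $Y$ be the orbit
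of $\prod_{v\in V}(c-v\theta)$. Then $Y\cong G/V$, and the elements $P(R)$ for $P\in Y$ are distinct and form one
Galois orbit. Thus (2) holds.

So $\Gal(R)$ is the only group with a certificate, and searching for a certificate defines the required function.
\end{proof}

\begin{thm}\label{above}$(\rca)$
If $d\ge\kappa(n)$, then $\SET$, $\ORD$, $\UNI$, $\EXT$, and $\GAL$ all hold.
\end{thm}

\begin{proof}
Applying Lemma \ref{certificate} to an algebraic closure gives $\ORD$. Now let $K$ be the splitting field of
$f_0,f_1,\dots$, and let $R_m$ be the set of roots of $f_0,\dots,f_m$. For $\alpha\in K$ we can find $m$ and a
polynomial $P$ over $F$ with $\alpha=P(R_m)$. Then $\alpha$ is in the image of $F$ exactly when $P(gR_m)=\alpha$ for
all $g\in\Gal(R_m)$. This gives $\SET$.

Let $J$ be another splitting field of the sequence, with root sets $R'_m$. Call a bijection $\pi:R_m\to R'_m$
{\sl good} if it extends to an $F$-isomorphism $F(R_m)\to F(R'_m)$. By finite Galois theory, there is a good
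bijection $\sigma$ at each level, and every good bijection extends to a good bijection at the next level. Take
$\theta$ and $q$ from a certificate for $\Gal(R_m)$. Since $\theta(\pi R_m)=\sigma(\theta(\sigma^{-1}\pi R_m))$, this
element is a root of $q$ if and only if $\sigma^{-1}\pi\in\Gal(R_m)$, that is, if and only if $\pi$ is good. So the set
of good bijections exists. Primitive recursion gives an increasing sequence of good bijections $\pi_m$, and
$P(R_m)\mapsto P(\pi_mR_m)$ is an $F$-isomorphism of $K$ onto $J$. This proves $\UNI$.

For $\EXT$, take $J=K$ and choose $m$ with $\alpha\in F(R_m)$. The given embedding extends to an element of
$\Gal(R_m)$, and we start the recursion there. Finally, $\EXT$ implies $\GAL$ for any $n$ and $d$. Indeed, if $\alpha$
is outside the image of $F$, its minimal polynomial has another root $\beta$ in $K$, and there is an $F$-embedding of
$F(\alpha)$ sending $\alpha$ to $\beta$ \cite[Theorems 8 and 22]{dhs}.
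\end{proof}

\section{A lower bound for the threshold}\label{seclower}

We now construct a permutation group with a proper subgroup that no small action detects.

\begin{thm}\label{lower}
For each $k\ge2$ there are transitive groups $U<G$ of degree $2^{k+1}-2$ such that $U$ is $d$-dense in $G$ for all
$d<2^{\lfloor k^2/4\rfloor}$. Hence $\kappa(n)\ge n^{(1/4-o(1))\log n}$.
\end{thm}

\begin{proof}
Let $E=\Fb_2^k$, $H=\GL(E)$, and $r=\lfloor k/2\rfloor$, so $r(k-r)=\lfloor k^2/4\rfloor$. Let $C_j$ be the
Reed--Muller code consisting of the polynomial functions $E\to\Fb_2$ of degree at most $j$. Put
\[
G=C_r\rtimes H\qquad\text{and}\qquad U=C_{r-1}\rtimes H.
\]
These act on $(E\setminus\{0\})\times\Fb_2$ by $(b,h)(v,\varepsilon)=(hv,\varepsilon+b(hv))$. The action is faithful,
since the indicator function of $\{0\}$ has degree $k>r$. Both groups contain the constant functions, so both are
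transitive.

Let $M=C_r/C_{r-1}$. The map $\ell_1\wedge\dots\wedge\ell_r\mapsto\ell_1\cdots\ell_r$ identifies $\Lambda^r(E^*)$ with
$M$, so $M^*\cong\Lambda^rE$. We claim that every nonzero $\lambda\in\Lambda^rE$ has at least $2^{r(k-r)}$ images
under $H$. Order a basis so that $e=e_1\wedge\dots\wedge e_r$ occurs in $\lambda$. Let $E_1$ be spanned by
$e_1,\dots,e_r$ and $E_2$ by the other basis vectors. In the decomposition
\[
\Lambda^rE=\bigoplus_i\Lambda^{r-i}E_1\otimes\Lambda^iE_2,
\]
the component of $\lambda$ with $i=0$ is $e$. Given a linear map $X:E_1\to E_2$, extend it by zero on $E_2$. Then
$1+X\in H$ changes the component of $\lambda$ with $i=1$ by
$\sum_{j\le r}e_1\wedge\dots\wedge Xe_j\wedge\dots\wedge e_r$. This sum determines $X$, proving the claim.

Since $U$ is the preimage of $H$ under $G\to M\rtimes H$, it suffices to show that $H$ is $d$-dense in $M\rtimes H$.
Suppose $V\le M\rtimes H$ and $HV\ne M\rtimes H$. Then $M_0=V\cap M$ is a proper subspace of $M$. The image $V_H$ of
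$V$ in $H$ preserves $M_0$, and so preserves its annihilator $M_0^\perp\subseteq M^*$. For a nonzero
$\lambda\in M_0^\perp$, we obtain
\[
2^{r(k-r)}\le|H\lambda|\le|H:V_H|\,|M_0^\perp|=|H:V_H|\,|M:M_0|=|M\rtimes H:V|.
\]
This proves density. For the last assertion, take $k=\lfloor\log(n+2)\rfloor-1$.
\end{proof}

\section{An upper bound for the threshold}\label{secupper}

The preceding example rests on a module in which all nonzero orbits are long. We show that orbits cannot be much
longer. This section estimates a primitive recursive function and need not be formalized in $\rca$.

Every nonabelian simple section $T$ of $S_n$ embeds in $S_n$. To see this, take $X\le S_n$ minimal among the subgroups
mapping onto $T$. The stabilizer of a point moved by $X$ maps onto a proper subgroup of $T$ of index at most $n$. The
same conclusion holds for simple sections of $S_n\times S_n$, since each is a section of a factor. The next lemma
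collects what we need from the classification.

\begin{lemma}\label{cfsg}
There is a constant $c$ such that the following hold for every nonabelian simple group $T$ that embeds in $S_n$.
\begin{enumerate}
\item $|\Out T|\le n^c$.
\item Either $|T|\le n^c$, or $T$ has a quasisimple subgroup $T_1$ of index at most $n^c$ whose centralizer contains
a copy of $A_7$.
\item There is an $\Aut T$-set $\Delta$ with at most $n^c$ points, containing a $T$-orbit $O$, such that every subgroup
of $\Aut T$ having $O$ as an orbit contains $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $T$ has Lie type and rank $r$ over $\Fb_q$, the Landazuri--Seitz lower bounds \cite{ls} on degrees of nontrivial
representations give $q^r\le n^{O(1)}$. The order formulas \cite[Chapter 5]{kl} give $|T|\le q^{O(r^2)}$ and
$|\Out T|\le q^{O(r)}$. For the other simple groups $|\Out T|\le4$. This proves (1). It also shows that
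$|T|\le n^{O(1)}$ unless $T$ is alternating of large degree or classical of large rank.

When $|T|\le n^{O(1)}$, let $\Delta=T\times T$ and let $O$ be the orbit of a generating pair, which exists by
\cite{ag}. An automorphism is determined by its effect on that pair, so (3) holds.

For $T=A_m$ with $m$ large, we have $m\le n$. Take $T_1=A_{m-7}$, and let $\Delta=O$ be the set of $6$-tuples of
distinct points. Every $6$-transitive subgroup of $S_m$ contains $A_m$ \cite[\S7.3]{dm}.

Let $T$ be classical of large rank. In the linear case, let $A_7$ permute seven basis vectors of the natural module,
and let $T_1$ be the image of the special linear group on the span of the others. In the remaining cases, let $A_7$
permute seven mutually orthogonal hyperbolic pairs, and let $T_1$ be the image of the quasisimple classical group on
their orthogonal complement. The index of $T_1$ is $q^{O(r)}$, giving (2).

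For (3), let $O$ be the conjugacy class of stabilizers $P_3$ of totally singular $3$-spaces, or of arbitrary
$3$-spaces in the linear case. Let $\Delta$ be the union of its at most two images under $\Aut T$. Then
$|\Delta|\le q^{O(r)}$. Suppose $X\le\Aut T$ has $O$ as an orbit but does not contain $T$. Enlarge $X$ to a maximal
subgroup $X_1$ of $XT$. Then $XT=X_1N_{XT}(P_3)$ is a factorization into maximal subgroups, neither containing $T$.
Liebeck, Praeger, and Saxl \cite[Theorem A]{lps} list all such factorizations. In large rank, the only parabolic
factors in their list correspond to end nodes of the Dynkin diagram, so $P_3$ does not occur.
\end{proof}

In the next two lemmas, $W$ is a vector space of dimension $w$ over $k=\clo{\Fb}_p$. A {\sl line} is a subspace of
dimension one.

\begin{lemma}\label{simple}
If $T\le\PGL(W)$ is an irreducible nonabelian simple group that embeds in $S_n$, then $T$ has an orbit on lines of
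length at most $n^{c\log w}$.
\end{lemma}

\begin{proof}
We use induction on $w\ge2$. If $|T|\le n^c$, any orbit will do. Otherwise take $T_1$ from Lemma \ref{cfsg}(2). In the
commuting copy of $A_7$, choose a nonabelian subgroup $Q$ of order $21$ if $p=2$, and of order $8$ if $p$ is odd. Let
$\hat Q$ and $\hat T_1$ be the preimages in $\SL(W)$. Commutation with an element of $\hat Q$ defines a homomorphism
from the perfect group $T_1$ to the scalars, so $\hat T_1$ centralizes $\hat Q$.

The group $\hat Q$ is nonabelian, acts faithfully, and has order prime to $p$. Hence $W$ has an irreducible
$\hat Q$-submodule $Y$ of dimension at least $2$. The $Y$-isotypic component has the form $Y\otimes Y'$, with
$\hat T_1$ acting on $Y'$. So $W$ has an irreducible $\hat T_1$-submodule $W'$ of dimension at most $w/2$. Either $W'$
is a line, or $T_1$ induces the simple group $T_1/Z(T_1)$ on its projective space and the induction hypothesis
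applies. In both cases $T$ has an orbit of length at most $|T:T_1|\,n^{c\log(w/2)}\le n^{c\log w}$.
\end{proof}

\begin{lemma}\label{lines}
Let $H\le\PGL(W)$ be finite and irreducible, with $w\le n$. Suppose every nonabelian simple section of $H$ embeds in
$S_n$. Then $H$ has an orbit on lines of length at most $n^{c'\log w}$, where $c'=\max(6,2c+1)$. If $H$ is solvable,
it has one of length at most $w^{13/2}$.
\end{lemma}

\begin{proof}
We use induction on $w$, the case $w=1$ being trivial. Suppose $H$ permutes the summands of a decomposition
$W=W_1\oplus\dots\oplus W_t$ with $t>1$. The stabilizer of $W_1$ has index $t$ and is irreducible on $W_1$, which has
dimension $w/t$. Both bounds follow by induction. Next suppose $H\le\PGL(W_1)\times\PGL(W_2)$ for a decomposition
$W=W_1\otimes W_2$ with both dimensions greater than $1$. The bounds are multiplicative in $w$, so we may take the
tensor product of lines given by induction.

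If neither case holds, Clifford's theorem shows that every nontrivial normal subgroup of $H$ is irreducible. Let $N$
be a minimal one. Taking commutators of lifts defines a homomorphism $C_H(N)\to\Hom(N,k^\times)$, which is injective
by Schur's lemma.

If $N$ is abelian, it follows that $C_H(N)=N$. Lifts of distinct elements of $N$ are eigenvectors, with distinct
characters, for the conjugation action of $N$ on $\End(W)$. So $|N|\le w^2$, and
\[
|H|\le|N|\,|\Aut N|\le|N|^{1+\log|N|}\le n^{6\log w}.
\]
Moreover, $H/N$ acts faithfully and irreducibly on $N$. If it is solvable, the theorem of P\'alfy and Wolf
\cite{palfy,wolf} gives $|H/N|\le|N|^{9/4}$, so $|H|\le w^{13/2}$.

If $N\cong T^t$ with $T$ nonabelian simple, then $C_H(N)=1$, so $|H:N|\le t!\,|\Out T|^t$. The module $W$ is a tensor
product of irreducible projective representations of the $t$ factors, each of dimension at least $2$. Thus
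$t\le\log w$, and Lemma \ref{simple} gives an $N$-orbit on lines of length at most $n^{c\log w}$. The $H$-orbit
containing it has length at most $n^{(c+1)t}n^{c\log w}\le n^{c'\log w}$.
\end{proof}

We can now treat the two kinds of primitive quotient in Lemma \ref{two}.

\begin{lemma}\label{affine}
If $M$ is an abelian chief factor of $H\le S_n$, then $H$ is not $d$-dense in $M\rtimes H$ for $d\ge n^{3+c'\log n}$.
If $H$ is solvable, the same holds for $d\ge n^{10}$.
\end{lemma}

\begin{proof}
Write $M=A/B$, a vector space over $\Fb_p$. Its order divides $n!$, so $p\le n$ and $\dim M<n$.

We first show that all eigenvalues of elements of $H$ on $M$ have order at most $n^2$. Let $P$ be a Sylow $p$-subgroup
of $A$, and let $H_1=N_H(P)$. By the Frattini argument $H=AH_1$, so $H$ and $H_1$ induce the same linear group on
$M\cong P/(P\cap B)$. Let $I\subseteq\End(\Fb_p^n)$ be the image of the augmentation ideal of $\Fb_p[P]$. It is
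nilpotent and normalized by $H_1$. Set $P_i=P\cap(1+I^i)$. The map $x\mapsto x-1$ embeds $P_i/P_{i+1}$ in
$I^i/I^{i+1}$ as an $H_1$-module. Hence $M$ is an $H_1$-composition factor of $\End(\Fb_p^n)$. This is a permutation
module on $n^2$ points, which proves the bound on eigenvalues.

Apply Lemma \ref{lines} to the group induced by $H$ on an irreducible submodule of $M^*\otimes k$. We obtain a line
whose stabilizer in $H$ has index at most $n^{c'\log n}$. The stabilizer acts on the line through a cyclic group of
order at most $n^2$. So a subgroup of index at most $n^{2+c'\log n}$ fixes a nonzero vector of $M^*\otimes k$. Fixed
vectors are solutions of linear equations over $\Fb_p$, so this subgroup fixes a nonzero $\lambda\in M^*$.

The group $M\rtimes H$ acts affinely on $M$ and permutes the cosets of the hyperplanes $\ker(h\lambda)$ for $h\in H$.
There are at most $p|H\lambda|\le n^{3+c'\log n}$ such cosets. The set of those containing $0$ is invariant under $H$
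but not under $M$, so $H$ is not $d$-dense. In the solvable case the number of cosets is at most $n^{3+13/2}$.
\end{proof}

\begin{lemma}\label{nonaffine}
Let $G$ be a primitive permutation group that is a section of $S_n\times S_n$ and has a nonabelian minimal normal
subgroup. Then a point stabilizer $U$ is not $d$-dense for $d\ge4n^{2c+2}$.
\end{lemma}

\begin{proof}
Let the minimal normal subgroup be $N=T_1\times\dots\times T_t$, with $T_i\cong T$. Since $2^t$ divides $n!^2$, we
have $t\le2n$. Also $G=UN$ and $U\cap N\ne N$.

Take $\Delta$ and $O$ from Lemma \ref{cfsg}(3), and let $\Delta_i=(\mathrm{Iso}(T,T_i)\times\Delta)/\Aut T$. This is a
copy of $\Delta$, and each isomorphism $T_i\to T_j$ induces a bijection $\Delta_i\to\Delta_j$, compatibly with
composition. So $G$ acts through conjugation on the disjoint union $D$ of the $\Delta_i$. The group $T_i$ acts
nontrivially on $\Delta_i$ and trivially on the other $\Delta_j$. Note that $|D|^2\le d$.

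Suppose $U$ is $d$-dense. Then $U$ and $G$ have the same orbits on $D$. The stabilizer in $N_U(T_1)$ of a copy of $O$
in $\Delta_1$ is therefore transitive on that copy. So $N_U(T_1)$ induces every inner automorphism of $T_1$, and the
projection of $U\cap N$ to $T_1$ is normal in $T_1$. As $U$ is transitive on the factors, either $U\cap N=1$ or $U\cap N$
projects onto every factor.

If $U\cap N=1$, let $D'$ be the set $D$ with $G$ acting through $G\to G/N\cong U$. The diagonal of $D\times D'$ is
invariant under $U$ but not under $N$, contradicting density.

Otherwise $U\cap N$ is a proper subdirect product of nonabelian simple groups. For some $i\ne j$, its projection to
$T_i\times T_j$ is then the graph of an isomorphism. Each such pair gives a bijection $\Delta_i\to\Delta_j$, and the
union of the graphs of all these bijections is a $U$-invariant subset of $D\times D$. It is not invariant under $T_i$,
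again contradicting density.
\end{proof}

\begin{thm}\label{upper}
There are constants $C$ and $n_0$ with the following properties.
\begin{enumerate}
\item $\kappa(n)\le n^{C\log n}$ for all $n$.
\item If $G\le S_n^m$ is solvable, then $\kappa(G)\le n^{10}$.
\item If $n\ge n_0$ and $d<\kappa(n)$, then some $H\le S_n$ has an abelian chief factor $M$ such that $H$ is $d$-dense
in $M\rtimes H$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $U$ be a $d$-dense maximal subgroup of $G\le S_n^m$. By Lemma \ref{two}, either some $H$ is $d$-dense in
$M\rtimes H$ and Lemma \ref{affine} bounds $d$, or Lemma \ref{nonaffine} applies to $\clo G$ and gives $d<4n^{2c+2}$.
This proves (1). For solvable $G$ only the first case occurs, with $H$ solvable, which proves (2). For (3), we may
assume $d=\kappa(n)-1$. When $n$ is large, Theorem \ref{lower} excludes the second case.
\end{proof}

\section{Below the threshold}\label{secbelow}

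The reversals in \cite{dhs} enumerate a field inside a larger one, coding injections into the elements that appear.
We use the same plan, but enlarge the field only by passing to dense subgroups. This preserves a $d$-splitting set.

Let $H$ be a permutation group on a finite set $\Omega$, with orbits of size at most $n$. Let
$L=\rat(x_{i,\omega}\mid i\in\nat,\ \omega\in\Omega)$ be a field of rational functions. We call the variables
$x_{i,\omega}$ the {\sl $i$th block}, and write $L_t$ for the subfield generated by the blocks $i<t$. The group $H^t$
acts on $L_t$. For $V\le H^t$, let $a(V)$ be the sum of the $V$-orbit of a monomial in which all variables of $L_t$
have different exponents. A permutation of these variables fixes $a(V)$ if and only if it lies in $V$.

\begin{defn}$(\rca)$
A {\sl descent} is a double sequence of subgroups $\Gamma_{s,t}\le H^t$ such that $\Gamma_{s,t}$ is the projection of
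$\Gamma_{s,t+1}$ and $\Gamma_{s+1,t}\le\Gamma_{s,t}$. It is {\sl $d$-dense} if $\Gamma_{s+1,t}$ is always $d$-dense in
$\Gamma_{s,t}$. Its {\sl fixed field} $F$ consists of all $a\in L$ such that, for some $s$ and $t$, $a$ lies in $L_t$
and is fixed by $\Gamma_{s,t}$.
\end{defn}

The fixed field is a $\Sigma^0_1$-subfield, so $\rca$ proves that it is the image of a field under an embedding
\cite{fss}. We identify the two, without assuming that the image is a set. We will specify a descent by describing
groups $\Gamma_s$ of infinite sequences; $\Gamma_{s,t}$ is then the projection to the first $t$ coordinates.

\begin{lemma}\label{descent}$(\rca)$
Let $F$ be the fixed field of a descent.
\begin{enumerate}
\item $L$ is a splitting field of width $n$ over $F$, namely that of the polynomials
$p_{i,O}=\prod_{\omega\in O}(x-x_{i,\omega})$, where $i\in\nat$ and $O$ is an orbit of $H$.
\item For all $s$ and $t$, every $F$-automorphism of $L$ acts on $L_t$ as an element of $\Gamma_{s,t}$.
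\item If the descent is $d$-dense, then $F$ has a $d$-splitting set.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients of $p_{i,O}$ are $H$-invariant, which gives (1). An $F$-automorphism permutes each block and fixes
$a(\Gamma_{s,t})$, which gives (2).

For (3), let $h\in F[x]$ be monic and nonconstant, of degree at most $d$. If $h$ has a repeated factor it is reducible,
so assume it does not. Find $s$ and $t$ such that the coefficients of $h$ lie in $L_t$ and are fixed by $\Gamma_{s,t}$.
Kronecker's primitive recursive algorithm finds the set $Y$ of monic irreducible factors of $h$ over $L_t$. They remain
irreducible over the purely transcendental extension $L$. Thus $h$ is reducible over $F$ if and only if, for some
$s'\ge s$, the group $\Gamma_{s',t}$ preserves a nonempty proper subset of $Y$. But $|Y|\le d$ and $\Gamma_{s',t}$ is
$d$-dense in $\Gamma_{s,t}$, so the two groups have the same orbits on $Y$. Hence $h$ is reducible if and only if
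$\Gamma_{s,t}$ is intransitive on $Y$. The splitting set exists by $\Delta^0_1$-comprehension.
\end{proof}

In the remaining theorems $n$ and $d$ are fixed standard integers, so $\rca$ can verify by finite computation that a
given subgroup is $d$-dense. Recall that $\aca$ is equivalent to the existence of ranges of injections, and $\wkl$ to
the existence of a set separating the ranges of any two injections with disjoint ranges
\cite[Lemmas III.1.3 and IV.4.4]{simpson}. We write $f[s]$ for $\{f(j)\mid j<s\}$.

\begin{thm}\label{revaca}
Fix $d<\kappa(n)$. $(\rca)$ The following are equivalent:
\begin{enumerate}
\item $\aca$.
\item $\SET$.
\item $\ORD$.
\end{enumerate}
\end{thm}

\begin{proof}
The set in (2) and the function in (3) are arithmetically definable, so (1) implies both.

For the reversals, choose $H\le S_n\times S_n$ with a proper $d$-dense subgroup $U$, and let $H$ act on two sets of $n$
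points. Given an injection $f$, let $\Gamma_s$ be the product whose $e$th factor is $U$ for $e\in f[s]$ and $H$
otherwise. Each step takes the preimage of $U$ under a coordinate projection onto $H$, so this descent is $d$-dense.
Let $F$ be its fixed field. By Lemma \ref{descent}, (2) and (3) apply to $F$ and $L$.

Let $a_e$ be the copy of $a(U)$ in the $e$th block. Then $a_e\in F$ if and only if $e\in\ran f$, so (2) gives the range
of $f$. The Galois group over $F$ of the polynomials $p_{e,O}$ is $U$ if $e\in\ran f$, and is $H$ otherwise. Indeed, the
stated group fixes $F$ when it acts on the $e$th block alone, and its orbit sums in that block lie in $F$. So (3) also
gives the range of $f$.
\end{proof}

The last reversal below uses copies of a group that agree modulo a normal subgroup, as in the crown-based powers
studied by Dalla Volta and Lucchini \cite{dvl}.

\begin{thm}\label{revwkl}
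Fix $d<\kappa(n)$. $(\rca)$ The following are equivalent:
\begin{enumerate}
\item $\wkl$.
\item $\UNI$.
\end{enumerate}
If $n\ge n_0$, they are also equivalent to each of the following:
\begin{enumerate}\setcounter{enumi}{2}
\item $\EXT$.
\item $\GAL$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume $\wkl$. By uniqueness of algebraic closures \cite[Theorem 3.3]{fss}, there is an $F$-isomorphism
$\clo K\to\clo J$. It matches the roots of each defining polynomial, so it restricts to an isomorphism of $K$ onto $J$.
This proves (2). Similarly, an $F$-embedding of $F(\alpha)$ into $K$ extends to an automorphism of $\clo K$
\cite[Theorem 9]{dhs}, which restricts to $K$. This proves (3). We saw in Theorem \ref{above} that (3) implies (4).
For the reversals, let $f$ and $g$ be injections with disjoint ranges.

Assume (2). Take $H$, $U$, and $a_e$ as in Theorem \ref{revaca}, and fix $u\in H\setminus U$. Let $\Gamma_s$ be the
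product whose $e$th factor is $U$ for $e\in f[s]\cup g[s]$ and $H$ otherwise. This descent is $d$-dense; let $F$ be its
fixed field. Let $u_s$ be the automorphism of $L$ that acts as $u$ on the blocks indexed by $g[s]$ and trivially on the
others. Define a second embedding $\psi:F\to L$ by
\[
\psi(a)=u_s(a),\quad\text{where $s$ is such that $\Gamma_s$ fixes $a$.}
\]
This is independent of $s$. If $s'>s$, then $u_s^{-1}u_{s'}$ moves only blocks outside $f[s]\cup g[s]$, so it belongs
to $\Gamma_s$. Since $\psi$ fixes every $p_{i,O}$, the extension $\langle L,\psi\rangle$ is a second splitting field of
the same sequence. By (2), there is an automorphism $\sigma$ of $L$ that agrees with $\psi$ on $F$. If $e\in\ran f$,
then $\sigma(a_e)=a_e$. If $e\in\ran g$, then $\sigma(a_e)=u(a_e)\ne a_e$. Thus $\{e\mid\sigma(a_e)=a_e\}$ separates
the ranges.

Now assume $n\ge n_0$ and (4). Take $H$ and $M=A/B$ from Theorem \ref{upper}(3). Let $\Gamma_s$ be the group of
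sequences $\langle h_i\rangle$ in $H$ whose terms lie in a single coset of $A$ and satisfy
\[
h_{e+2}\in Bh_0\ \text{ for } e\in f[s],\qquad h_{e+2}\in Bh_1\ \text{ for } e\in g[s].
\]
Before a condition $h_{e+2}\in Bh_j$ is imposed, $h_{e+2}$ ranges freely over $Ah_j$. At that point
$\langle h_i\rangle\mapsto(h_{e+2}h_j^{-1}B,h_j)$ is a homomorphism onto $M\rtimes H$, and the new condition defines the
preimage of $H$. So this descent is $d$-dense. Let $F$ be its fixed field.

Let $\alpha=a(V)$, where $V=\{(h_0,h_1)\in H^2\mid h_1\in Bh_0\}$. Fix $b\in A\setminus B$. Every $\Gamma_{s,2}$ contains
$(1,b)$, which moves $\alpha$. Hence $\alpha\notin F$, and (4) gives an $F$-automorphism of $L$ moving $\alpha$. By
Lemma \ref{descent}(2), it acts on the blocks by a sequence $\langle h_i\rangle$ satisfying all the displayed
conditions. Because it moves $\alpha$, we have $Bh_0\ne Bh_1$. Therefore $\{e\mid h_{e+2}\in Bh_0\}$ contains the range
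of $f$ and is disjoint from the range of $g$.
\end{proof}

Applying these constructions to computable injections gives the following statement in computable field theory.

\begin{cor}
Let $F$ range over computable fields in which irreducibility is decidable in degrees at most $d$. If $d\ge\kappa(n)$,
then Galois groups of finite lists of polynomials of degree at most $n$ are computable, and any two computable splitting
fields of a computable sequence of such polynomials are computably $F$-isomorphic. If $d<\kappa(n)$, there is an $F$
for which the orders of these Galois groups compute $\mathbf 0'$, and an $F$ having two such splitting fields with no
computable $F$-isomorphism between them.
\end{cor}

\begin{proof}
The first part is Theorem \ref{above}, with Lemma \ref{certificate}, read in the model of computable sets. For the
second, enumerate the halting set in Theorem \ref{revaca} and a computably inseparable pair in Theorem \ref{revwkl}.
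\end{proof}

\section{Root sets and factoring oracles}\label{secalg}

Fr\"ohlich and Shepherdson \cite{fs} showed that a computable field has a splitting algorithm exactly when one can
decide which polynomials have roots. Miller \cite{miller} compared the two problems under finer reducibilities. With
bounds on the degree they are far apart: for root tests, factorial degree is unavoidable.

\begin{thm}
Fix $n\ge5$ and $d<n!/2$. In Definition \ref{statements}, replace the $d$-splitting set by the set of polynomials of
degree at most $d$ having a root in $F$. Then, over $\rca$, the resulting forms of $\SET$ and $\ORD$ are equivalent to
$\aca$, and that of $\UNI$ is equivalent to $\wkl$.
\end{thm}

\begin{proof}
Let $H=A_n\times A_n$ and let $U$ be the diagonal, a maximal subgroup of index $n!/2$. We repeat the product
constructions of Theorems \ref{revaca} and \ref{revwkl}. It only remains to show that the root set exists.

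Let $h\in F[x]$ be nonzero of degree at most $d$, with coefficients in $L_t$ fixed by $\Gamma_{s,t}$. Its roots in $L$
lie in $L_t$ and can be found by factoring. Suppose a root $a$ belongs to $F$, so that it is fixed by $U^t$. In each
factor of $\Gamma_{s,t}$ equal to $H$, the stabilizer of $a$ contains $U$ and has index at most $d$. By maximality it
is all of $H$. So $h$ has a root in $F$ if and only if it has a root fixed by $\Gamma_{s,t}$, and this is decidable.
\end{proof}

Finally, consider algorithms that treat the base field $F$ as a black box. Starting from the coefficients of the input,
such an algorithm may perform field operations and equality tests. It may also ask an oracle to factor a polynomial $h$
over $F$, or over a finite extension $E$ that it has built, and then adjoin a root of one of the factors. The {\sl size}
of this request is $[E:F]\deg h$. No bound is placed on any other computation.

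\begin{cor}
In this model, the Galois group of a polynomial of degree $n$ can be computed with requests of size $n^{O(\log n)}$.
Conversely, let $n=2^{k+1}-2$ with $k\ge2$. Any algorithm that finds the order of the Galois group of every irreducible
polynomial of degree $n$ over every number field must make a request of size at least $2^{\lfloor k^2/4\rfloor}$ on some
input. In particular, no such algorithm runs in polynomial time.
\end{cor}

\begin{proof}
We prove the lower bound first. Take $U<G\le S_n$ from Theorem \ref{lower} and put $d=2^{\lfloor k^2/4\rfloor}-1$. Let
$L$ be the splitting field of some $f\in\rat[x]$ of degree $n$ with Galois group $S_n$, and let $F_0=L^G$ and $F_1=L^U$.
Then $f$ is irreducible over both fields, with Galois groups $G$ and $U$. If $h$ is irreducible over $F_0$ of degree at
most $d$, then $G$ is transitive on its irreducible factors over $L$. So is $U$, and $h$ is irreducible over $F_1$.
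Thus $E\otimes_{F_0}F_1$ is a field whenever $[E:F_0]\le d$. It follows that every correct answer over $F_0$ to a request
of size at most $d$ stays correct after extending scalars to $F_1$. A run on $f$ over $F_0$ making only such requests is
therefore also a run over $F_1$, and its output is wrong for one of the two fields.

For the upper bound we adapt Lemma \ref{certificate} so that the splitting field need not be built. We may assume $f$ is
monic and squarefree. Form its splitting algebra $S$, the quotient of $F[X_1,\dots,X_n]$ by the relations
$\prod(x-X_i)=f$. Computing in $S$ requires only arithmetic in $F$. The group $S_n$ acts regularly on the set $Z$ of
$F$-algebra homomorphisms $S\to\clo F$. More generally, suppose we have a quotient $S'$ of $S$ whose points form one
orbit of a known subgroup $G$ on $Z$. For each $V\le G$ of index at most $\kappa(n)$, compute the fixed algebra $S'^V$,
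find a primitive element by trying integer combinations of a basis, and factor its minimal polynomial, which has degree
$|G:V|$.

If all these polynomials are irreducible, the Galois group, viewed as a subgroup of $G$ by choosing a point of $S'$, is
$\kappa(n)$-dense. It therefore equals $G$. Otherwise we obtain a nontrivial idempotent of $S'$. Its $G$-translates
generate a finite Boolean algebra, whose atoms are permuted transitively by $G$. Choose an atom $e$, replace $S'$ by
$eS'$, and replace $G$ by the stabilizer of $e$. This is a proper subgroup acting regularly on the points of $eS'$, so
the process terminates with the Galois group.
\end{proof}

Our bounds determine $\log\kappa(n)$ only up to a constant factor. We do not know whether the Reed--Muller examples are
asymptotically extremal.

\begin{question}
Is $\kappa(n)=n^{(1/4+o(1))\log n}$?
\end{question}

\end{document}
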